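\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\bE{{\mathbb E}}
\def\sym{{\textrm{Sym}}}
\def\weight{\mathcal{W}}

\begin{document}
\title{Free group actions and random permutations:\\ a short proof of Bowen's formula for the $f$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bowen proved that the $f$-invariant of a finite observable, for an action of a free group or free semigroup, equals its $\Sigma$-entropy rate over uniformly random permutations. We give a short, self-contained proof. One exact count, valid at every radius, yields both inequalities. It requires neither the invariance theorem for $\Sigma$-entropy nor any correction of approximate models.
\end{abstract}

\section{Introduction}

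Bowen defined the $f$-invariant for actions of free groups in [Bo10a], by a formula in Shannon entropies. In [Bo10b] he defined $\Sigma$-entropy for actions of sofic groups, by counting finite models. He then proved in [Bo10c] that the two agree when the models are counted, in expectation, over uniformly random permutations. This note gives a simpler proof of that theorem. Beyond elementary convexity, the only fact quoted is the standard estimate for a multinomial coefficient.

Throughout, $G=\langle s_1,\ldots,s_r\rangle$ is a free group, or a free semigroup with identity, of rank $r\ge 1$. The set of elements of word length at most $m$ is denoted $B(e,m)$. Fix a measure-preserving action $T=(T_g)_{g\in G}$ on a probability space $(X,\mu)$. A {\em finite observable} is a measurable map $\phi$ from $X$ to a finite set $A$. For finite $K\subset G$, define $\phi^K:X\to A^K$ by
$$\phi^K(x):=\big(\phi(T_gx)\big)_{g\in K}.$$

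Write $\zeta_n$ for the uniform probability measure on $[n]:=\{1,\ldots,n\}$. A homomorphism $\sigma:G\to\sym(n)$ is itself a measure-preserving action on $([n],\zeta_n)$. So a map $\psi:[n]\to A$ has an associated map $\psi^K(j):=(\psi(\sigma(g)j))_{g\in K}$. We compare $\psi$ with $\phi$ by means of
$$d^K_\sigma(\phi,\psi):=\big\|\phi^K_*\mu-\psi^K_*\zeta_n\big\|_1 .$$

Let $\sigma_n:G\to\sym(n)$ be a uniformly random homomorphism. Equivalently, $\sigma_n(s_1),\ldots,\sigma_n(s_r)$ are independent uniform permutations. Let $\Sigma$ be the sequence of laws of the $\sigma_n$. The {\em $\Sigma$-entropy rate} of $\phi$ is
$$h(\Sigma,T,\phi):=\inf_{K}\,\inf_{\epsilon>0}\,\limsup_{n\to\infty}\frac1n\log \bE\Big[\big|\{\psi:[n]\to A~:~d^K_{\sigma_n}(\phi,\psi)\le\epsilon\}\big|\Big],$$
where $K$ runs over the finite subsets of $G$.

To define the $f$-invariant, write $H(p):=-\sum_c p(c)\log p(c)$ for a probability vector $p$, with $0\log 0=0$. Put $H(\phi):=H(\phi_*\mu)$ and
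\begin{eqnarray*}
F(T,\phi)&:=&(1-2r)H(\phi)+\sum_{i=1}^r H\big(\phi^{\{e,s_i\}}\big),\\
f(T,\phi)&:=&\inf_{m\ge0}F\big(T,\phi^{B(e,m)}\big).
\end{eqnarray*}
The result to be proven is [Bo10c, theorem 1.3]:

\begin{thm}[Bowen]\label{thm:main}
For every measure-preserving action $T$ of $G$ and every finite observable $\phi$, we have $h(\Sigma,T,\phi)=f(T,\phi)$.
\end{thm}

We obtain it by identifying each term of the infimum that defines $f$ with a growth rate. For $B=B(e,m)$, put
$$D^B_\sigma(\phi,\psi):=\sum_{i=1}^r d^{B\cup Bs_i}_\sigma(\phi,\psi).$$

\begin{thm}\label{thm:radius}
Let $\phi:X\to A$ be a finite observable, let $m\ge0$ and let $B=B(e,m)$. Then
$$F(T,\phi^B)=\inf_{\epsilon>0}\,\lim_{n\to\infty}\frac1n\log\bE\Big[\big|\{\psi:[n]\to A~:~D^B_{\sigma_n}(\phi,\psi)\le\epsilon\}\big|\Big].$$
The limit exists for every $\epsilon>0$.
\end{thm}

The case $m=0$ is Bowen's refined statement [Bo10c, theorem 1.4]. Section \ref{sec2} proves theorem \ref{thm:radius} for all $m$ at once, and section \ref{sec3} deduces theorem \ref{thm:main}.

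\subsection{Relation to earlier work}

The proof in [Bo10c] first treats $m=0$, by sorting models according to their vertex and edge frequencies, called weights. We keep that framework. The case $m=0$ is then applied to $\phi^B$. This counts maps $[n]\to A^B$, which need not have the form $\psi^B$, and two more arguments are used to return to maps into $A$. The inequality $h\le f$ is drawn from the invariance theorem of [Bo10b], extended to random homomorphisms and to semigroups. For $h\ge f$, each approximate model is corrected to one of the form $\psi^B$. One must then bound the number of points affected, the change in the statistics, and the size of the fibers of the correction map [Bo10c, proposition 3.2]. Shriver's relative version of the theorem [Sh20] also uses this correction.

Here both arguments are dropped. We use only weights that vanish on pairs of $B$-patterns which disagree on their overlap. Every map with such a weight is {\em exactly} of the form $\psi^B$, so there is nothing to correct. The two remaining steps also become shorter. A symmetry argument replaces the enumeration of permutations in [Bo10c, proposition 2.1], and rounding a convex combination replaces the entrywise construction in [Bo10c, lemma 2.3].

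These ingredients have precedents. In [Bo03, section 4], Bowen used rational weights on the graph of overlapping patterns to show that periodic measures are dense. The present proof amounts to counting the finite models whose existence is shown there. Bowen and Lin [BL22] give a version of theorem \ref{thm:main} for models lying in a subshift of finite type, and our overlap condition is a constraint of that kind. The symmetry argument is a standard device from the method of types.

Bordenave and Caputo [BC15] count sparse graphs with prescribed neighborhoods by encoding the neighborhoods as colors in a generalized configuration model. That approach leads to a different, ``star-edge'' entropy formula (see also [BBS21]), which would still have to be compared with $f$. Austin [Au25] proves both kinds of formula for unitary representations. He also cites a work with Bowen and Shriver on the $f$-invariant, which we have not seen. The count below produces $F$ itself, so no comparison of entropy formulas is needed.

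\section{Proof of theorem \ref{thm:radius}}\label{sec2}

Fix $\phi:X\to A$ and $B=B(e,m)$. For $1\le i\le r$, let
$$E_i:=\big\{(a,b)\in A^B\times A^B~:~a_{gs_i}=b_g \textrm{ whenever } g\in B \textrm{ and } gs_i\in B\big\}.$$
A {\em weight} is a tuple $W=(p,p_1,\ldots,p_r)$, where $p$ is a probability vector on $A^B$ and each $p_i$ is a probability vector on $A^B\times A^B$ that is supported in $E_i$ and has both marginals equal to $p$. Let $\weight$ be the set of weights. Let $\weight_n$ consist of those $W\in\weight$ for which $nW$ has integer entries. Define
$$F(W):=(1-2r)H(p)+\sum_{i=1}^rH(p_i),\qquad d_*(W,W'):=\sum_{i=1}^r\|p_i-p_i'\|_1.$$
Then $\weight$ is compact and convex, $d_*$ is a metric inducing its topology, and $F$ is continuous.

Taking $p$ to be the law of $\phi^B$ and $p_i$ the law of $(\phi^B,\phi^B\circ T_{s_i})$ gives a weight $W_\mu$. Indeed, $T_{s_i}$ preserves $\mu$, and for $g,gs_i\in B$,
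\begin{equation}\label{eqn:overlap}
\phi^B(x)_{gs_i}=\phi(T_gT_{s_i}x)=\phi^B(T_{s_i}x)_g.
\end{equation}
The same construction, applied to a homomorphism $\sigma:G\to\sym(n)$ and a map $\psi:[n]\to A$, gives a weight $W_{\sigma,\psi}\in\weight_n$. We have
\begin{equation}\label{eqn:dictionary}
F(T,\phi^B)=F(W_\mu),\qquad D^B_\sigma(\phi,\psi)=d_*(W_\mu,W_{\sigma,\psi}).
\end{equation}
The first identity holds by definition. For the second, note that in both weights $p_i$ is the image of the corresponding law on $A^{B\cup Bs_i}$ under the map $c\mapsto\big((c_g)_{g\in B},(c_{gs_i})_{g\in B}\big)$. This map is injective, so it preserves $l^1$-distances between measures.

\begin{lem}\label{lem:bijection}
Let $\sigma:G\to\sym(n)$ be any homomorphism. Then $\psi\mapsto\psi^B$ is a bijection from the set of maps $[n]\to A$ onto the set of maps $\theta:[n]\to A^B$ that satisfy
\begin{equation}\label{eqn:consistent}
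\big(\theta(j),\theta(\sigma(s_i)j)\big)\in E_i\quad\textrm{for all } j\in[n] \textrm{ and } 1\le i\le r.
\end{equation}
\end{lem}

\begin{proof}
The map $\psi^B$ satisfies (\ref{eqn:consistent}) by the computation (\ref{eqn:overlap}). It determines $\psi$ because $\psi(j)=\psi^B(j)_e$.

Conversely, suppose $\theta$ satisfies (\ref{eqn:consistent}) and put $\psi(j):=\theta(j)_e$. We show by induction on the length of $u\in B$ that $\theta(j)_u=\psi(\sigma(u)j)$ for all $j$. This holds for $u=e$. Otherwise $u=gt$, where $g\in B$ is shorter than $u$ and $t$ is some $s_i$ or, in the group case, some $s_i^{-1}$. Then
$$\theta(j)_u=\theta(\sigma(t)j)_g=\psi(\sigma(g)\sigma(t)j)=\psi(\sigma(u)j).$$
If $t=s_i$, the first equality is (\ref{eqn:consistent}) at the point $j$. If $t=s_i^{-1}$, then $g=us_i$ and it is (\ref{eqn:consistent}) at the point $\sigma(t)j$. The second equality is the induction hypothesis.
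\end{proof}

The {\em type} of a map $\theta$ from $[n]$ to a finite set $C$ is the probability vector $\theta_*\zeta_n$. If $p$ is a probability vector on $C$ and $np$ has integer entries, then the number of maps of type $p$ is $N_n(p):=n!/\prod_{c\in C}(np(c))!$. By [CT06, theorem 11.1.3],
\begin{equation}\label{eqn:types}
(n+1)^{-|C|}e^{nH(p)}\le N_n(p)\le e^{nH(p)}.
\end{equation}

\begin{prop}\label{prop:count}
For every $W=(p,p_1,\ldots,p_r)\in\weight_n$,
$$\bE\Big[\big|\{\psi:[n]\to A~:~W_{\sigma_n,\psi}=W\}\big|\Big]=N_n(p)\prod_{i=1}^r\frac{N_n(p_i)}{N_n(p)^2}.$$
\end{prop}

\begin{proof}
Call a map $\theta:[n]\to A^B$ of type $p$ {\em good} if $(\theta,\theta\circ\sigma_n(s_i))$ has type $p_i$ for every $i$. A good map satisfies (\ref{eqn:consistent}), because $p_i$ is supported in $E_i$. So by lemma \ref{lem:bijection}, the maps $\psi$ with $W_{\sigma_n,\psi}=W$ are in bijection with the good maps.

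Fix $\theta$ of type $p$. The group $\sym(n)$ acts transitively, by precomposition, on the $N_n(p)$ maps of type $p$. This has two consequences. First, the $r$ maps $\theta\circ\sigma_n(s_i)$, which are independent, are each uniform among the maps of type $p$. Second, the number of $\theta'$ for which $(\theta,\theta')$ has type $p_i$ does not depend on $\theta$. Since both marginals of $p_i$ equal $p$, this number is $N_n(p_i)/N_n(p)$ and every such $\theta'$ has type $p$. Hence $\theta$ is good with probability $\prod_{i}\big(N_n(p_i)/N_n(p)^2\big)$. Summing over $\theta$ gives the formula.
\end{proof}

\begin{lem}\label{lem:round}
Every weight $W$ is the limit of a sequence $(W_n)_{n\ge1}$ with $W_n\in\weight_n$.
\end{lem}

\begin{proof}
The set $\weight$ is bounded and is defined by finitely many linear equations and inequalities with integer coefficients. So it is the convex hull of its vertices $V_1,\ldots,V_k$, and these are rational. Choose $q\ge1$ so that they all lie in $\weight_q$, and write $W=\sum_{l=1}^k t_lV_l$ as a convex combination. Let $V_0\in\weight_1$ be the weight of any map $[1]\to A$. Put $n_l:=q\lfloor t_ln/q\rfloor$ for $1\le l\le k$ and $n_0:=n-\sum_{l=1}^k n_l\ge0$. Then $W_n:=\sum_{l=0}^k(n_l/n)V_l$ lies in $\weight_n$ and tends to $W$.
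\end{proof}

\begin{proof}[Proof of theorem \ref{thm:radius}]
Fix $\epsilon>0$ and let $Z_n$ be the expectation in the statement. Let $U_\epsilon:=\{W\in\weight~:~d_*(W,W_\mu)\le\epsilon\}$. By (\ref{eqn:dictionary}), proposition \ref{prop:count} and (\ref{eqn:types}),
$$Z_n=\sum_{W\in\weight_n\cap U_\epsilon}e^{nF(W)+O(\log n)},$$
where the implied constant depends only on $r$ and $|A^B|$. Each entry of a weight in $\weight_n$ takes one of $n+1$ values, so the number of terms is bounded by a polynomial in $n$. Therefore
$$\limsup_{n\to\infty}\frac1n\log Z_n\le\max_{U_\epsilon}F.$$

Now suppose $d_*(W,W_\mu)<\epsilon$. The weights $W_n$ of lemma \ref{lem:round} lie in $U_\epsilon$ for large $n$. Keeping only the term $W_n$ of the sum gives
$$\liminf_{n\to\infty}\frac1n\log Z_n\ge F(W).$$
By continuity this extends to every $W\in U_\epsilon$, since $W$ can be approached along the segment from $W_\mu$. So $\frac1n\log Z_n$ converges to $\max_{U_\epsilon}F$. As $\epsilon\to0$, this maximum decreases to $F(W_\mu)=F(T,\phi^B)$.
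\end{proof}

\section{Proof of theorem \ref{thm:main}}\label{sec3}

Passing to a marginal does not increase $l^1$-distance, so $d^K_\sigma\le d^L_\sigma$ whenever $K\subset L$. Hence, if $K\subset B(e,m)$, then for all $\sigma$ and $\psi$,
$$d^K_\sigma(\phi,\psi)\le D^{B(e,m)}_\sigma(\phi,\psi)\le r\,d^{B(e,m+1)}_\sigma(\phi,\psi).$$
Every finite $K$ lies in some ball. So each condition $d^K_\sigma\le\epsilon$ is implied by a condition $D^{B(e,m)}_\sigma\le\epsilon$, and each condition $D^{B(e,m)}_\sigma\le\epsilon$ is implied by $d^{B(e,m+1)}_\sigma\le\epsilon/r$. The infimum defining $h(\Sigma,T,\phi)$ may therefore be taken over either family of conditions. By theorem \ref{thm:radius},
\begin{align*}
h(\Sigma,T,\phi)&=\inf_{m\ge0}\,\inf_{\epsilon>0}\,\limsup_{n\to\infty}\frac1n\log\bE\Big[\big|\{\psi~:~D^{B(e,m)}_{\sigma_n}(\phi,\psi)\le\epsilon\}\big|\Big]\\
&=\inf_{m\ge0}F\big(T,\phi^{B(e,m)}\big)=f(T,\phi).
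\end{align*}
This proves theorem \ref{thm:main}. Since the limits in theorem \ref{thm:radius} exist, the conclusion is unchanged if $\limsup$ is replaced by $\liminf$ in the definition of $h(\Sigma,T,\phi)$. \qed

\end{document}
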